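\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem,hyperref}
\setlist{nosep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eq}{\mathrm{eq}}
\newcommand{\alg}{\mathrm{a}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fB}{\mathfrak{B}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
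\DeclareMathOperator{\trdeg}{trdeg}

\title{Imaginaries, differentials and pseudo-closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a local-global principle for imaginaries: a bounded field of characteristic zero which is pseudo-closed with respect to a family of real closed or henselian fields weakly eliminates imaginaries down to the field sort and the imaginaries of these localizations. We also construct, without any topology, an adjoint representation for every group interpretable in an algebraically bounded field of characteristic zero. Finally we apply these results to describe interpretable groups and fields. In particular, the only infinite fields interpretable in a bounded pseudo $p$-adically closed field are its finite extensions.
\end{abstract}

\maketitle

\section*{Introduction}

A field which satisfies a local-global principle for rational points ought to have no more structure than algebraic geometry and its localizations give it. Applied to definable quotients, this raises two questions. Does every imaginary come from the field itself and from the localizations? And are the groups and fields which live on these quotients the expected ones?

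The first question has been answered one class at a time. Hrushovski \cite{Hru} treated bounded pseudo algebraically closed fields, and Montenegro \cite{Mon-EI} bounded pseudo real closed fields. Montenegro and Rideau \cite{MR} treated bounded pseudo $p$-adically closed fields, and their method was recently adapted by Gonz\'alez Leandro \cite{GL} to perfect bounded pseudo algebraically closed fields with several independent valuations. All these classes belong to the framework of pseudo $T$-closed fields of Montenegro and Rideau-Kikuchi \cite{MRK}, where a localization may be an arbitrary henselian field. The method of \cite{MR} builds invariant types out of the model theory of algebraically closed and $p$-adically closed valued fields. An arbitrary localization need not be NIP, and there is no list of its imaginaries to start from.

Our first main result, Theorem~\ref{EI}, answers the question for arbitrary localizations in characteristic zero. In a bounded pseudo-closed field, every imaginary is weakly coded by field elements and by imaginaries of the localizations. Nothing is assumed about residue fields or value groups beyond what boundedness implies, and no invariant type is used. What we prove, in Theorem~\ref{pres}, is that every definable set can be assembled from \'etale covers and local open sets which are themselves algebraic over its code. The covers are found by comparing two independent presentations of the set, an idea which goes back to \cite{Hru}. The open sets are found by observing that the Boolean algebras attached to the various localizations generate their tensor product. This yields the canonical density theorem asked for in \cite[\S 2.5]{MR}, in every dimension and with open definable sets in the role of cells (Corollary~\ref{dens}). It also yields weak elimination in the lattice sorts when orders and $p$-adic valuations, for various $p$, occur together (Corollary~\ref{latt}).\medskip

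The usual tool for the second question is the adjoint representation. It was used by Pillay \cite{Pil} in $\mathbb{Q}_p$, by Otero, Peterzil, Pillay and Starchenko \cite{OPP,PPS} in o-minimal fields, and by Halevi, Hasson and Peterzil \cite{HHP1,HHP2} for interpretable fields and groups in several dp-minimal valued fields. These constructions differentiate definable functions on open sets. In a pseudo-closed field, however, a definable set may be dense and codense, and there may be no topology at all. There one has relied on the group configuration and on stabilizer theorems, as in the work of Hrushovski and Pillay \cite{HP} and in that of Montenegro, Onshuus and Simon \cite{MOS} on groups with f-generics in pseudo real closed fields.

Our second main result, Theorem~\ref{Ad}, replaces analysis by K\"ahler differentials. It holds in every algebraically bounded field of characteristic zero, hence in all henselian and all pseudo algebraically closed fields of characteristic zero. Any interpretable group $G$ of dimension $d$ has a definable representation $G\to\GL_d(K)$ whose kernel consists of the elements with a conjugacy class of dimension zero. It follows that interpretable non-abelian simple groups of positive dimension are subgroups of full dimension in almost simple algebraic groups (Corollary~\ref{simple}). It also follows that interpretable division rings of positive dimension are finite dimensional $K$-algebras (Theorem~\ref{division}).

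The two results are then combined. In a bounded pseudo-closed field with finitely many localizations, every interpretable group is, modulo the above kernel and up to finite index, cut out of an algebraic group by one open subgroup for each localization (Theorem~\ref{groups}). Unlike in \cite{MOS}, no f-generic type is needed, but we do not describe the kernel beyond the fact that, for definable groups, it is finite-by-abelian. When the localizations are real closed or $p$-adically closed, every infinite interpretable field is a finite extension of the base field (Theorem~\ref{fields}). We do not treat positive characteristic or the coding of finite sets, and Section~\ref{S2} does not treat unbounded fields.\medskip

Section~\ref{S1} contains the results on algebraically bounded fields. We define the dimension of imaginaries in Section~\ref{s:dim}, construct the representation in Section~\ref{s:Ad} and draw its consequences in Section~\ref{s:simple}. Section~\ref{S2} is devoted to pseudo-closed fields. After the preliminaries of Section~\ref{s:prelim}, types and their amalgamation are described in Section~\ref{s:types}. Canonical presentations are constructed in Section~\ref{s:pres} and imaginaries are eliminated in Section~\ref{s:EI}. Groups and fields are dealt with in Sections~\ref{s:groups} and~\ref{s:fields}.

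\section{Imaginaries and differentials}\label{S1}

\subsection{Preliminaries}\label{s:dim}

Throughout the paper, $K$ is a sufficiently saturated and homogeneous field of characteristic zero, possibly with additional structure. Parameter sets are small, and ``definable'' allows parameters. A group is \emph{definable} if it lives in a power of $K$, and \emph{interpretable} if it lives in $K^\eq$. The algebraic closure of a field $F$ is denoted $F^\alg$. For $A\subseteq K^\eq$, we write
\[k(A):=\acl^\eq(A)\cap K.\]
This is a relatively algebraically closed subfield of $K$.

The following lemma holds without any further assumption. Arguments of this kind appear in \cite{Hru}.

\begin{lemma}\label{generic}
Let $A\subseteq K^\eq$, let $B\subseteq K$ and let $x$ be a possibly infinite tuple in $K$. Then $x$ has a conjugate over $\acl^\eq(A)$ which is algebraically independent from $B$ over $k(A)$.
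\end{lemma}

\begin{proof}
By compactness, we may assume that $x$ is finite. Let $P$ be the set of its conjugates over $\acl^\eq(A)$ and let $W$ be the Zariski closure of $P$. Since $W$ is invariant under $\Aut(K/\acl^\eq(A))$, it is defined over $k(A)$. Every polynomial over $k(A)$ which vanishes at $x$ vanishes on $P$, so $W$ is the locus of $x$ over $k(A)$. No closed set of dimension less than $\dim W=\trdeg(x/k(A))$ contains $P$. By compactness, some element of $P$ avoids all such sets defined over $k(A)(B)$.
\end{proof}

\begin{definition}
The field $K$ is \emph{algebraically bounded} if there is a subfield $F_0\subseteq\dcl(\emptyset)$ such that $\acl(A)=F_0(A)^\alg\cap K$ for all $A\subseteq K$.
\end{definition}

Examples include real closed and henselian valued fields \cite{vdD}, pseudo algebraically closed fields \cite{CH}, the curve-excluding fields of \cite{JY}, and the fields of Section~\ref{S2}. Until the end of Section~\ref{S1}, we assume that $K$ is algebraically bounded.

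\begin{lemma}\label{join}
For all $A,B\subseteq K^\eq$, the field $k(A\cup B)$ is algebraic over $k(A)k(B)$.
\end{lemma}

\begin{proof}
Let $c\in k(A\cup B)$. By Lemma~\ref{generic}, there is a tuple $y$ in $K$, with $B\subseteq\dcl^\eq(y)$, which is algebraically independent from $k(A)c$ over $k(B)$. Likewise there is a tuple $x$ in $K$, with $A\subseteq\dcl^\eq(x)$, which is algebraically independent from $k(B)yc$ over $k(A)$. Then $c\in\acl(xy)$, so $c$ is algebraic over $F_0(x,y)$. By the choice of $x$, it is algebraic over $k(A)k(B)(y)$. By the choice of $y$, it is algebraic over $k(A)k(B)$.
\end{proof}

For a finite tuple $a$ in $K^\eq$, let $\dim(a/A):=\trdeg(k(Aa)/k(A))$. This is finite, and
\[\dim(ab/A)=\dim(a/Ab)+\dim(b/A).\]
If $X$ is interpretable over $A$, let $\dim X:=\max_{a\in X}\dim(a/A)$. By Lemmas~\ref{generic} and~\ref{join}, any $a$ has a conjugate $a'$ over $A$ with $\dim(a'/AB)=\dim(a/A)$, so $\dim X$ does not depend on $A$. Dimension is preserved by definable bijections and is additive on products. For $X\subseteq K^m$, it is the dimension of the Zariski closure. Dimension was extended to the imaginaries of geometric structures by Gagelman \cite{Gag}. Note that an infinite interpretable set, such as the residue field of a henselian field, can have dimension zero.

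\subsection{The adjoint representation}\label{s:Ad}

Fix a small $M\preccurlyeq K$ and let $\Omega_{K/M}$ be the module of K\"ahler differentials. For a tuple $a$ in $K^\eq$, let $\Omega_a$ be the $K$-subspace spanned by the $du$, for $u\in k(Ma)$. In characteristic zero, elements of $K$ are algebraically independent over $M$ if and only if their differentials are linearly independent. Together with Lemma~\ref{join}, this gives
\begin{equation}\label{Omega}
\dim_K\Omega_a=\dim(a/M),\qquad \Omega_{a,b}=\Omega_a+\Omega_b,\qquad du\in\Omega_a\iff u\in k(Ma).
\end{equation}

\begin{theorem}\label{Ad}
Let $G$ be an interpretable group of dimension $d$. There is a definable homomorphism $\Ad\colon G\to\GL_d(K)$ whose kernel is
\[Z_0(G):=\{g\in G : \text{the conjugacy class of }g\text{ has dimension }0\}.\]
\end{theorem}

\begin{proof}
We may assume that $G$ is interpretable over $M$. Choose $a_0\in G$ with $\dim(a_0/M)=d$, and a transcendence basis $x_0$ of $k(Ma_0)$ over $M$. A \emph{chart} is a conjugate $\alpha=(a,x)$ of $\alpha_0:=(a_0,x_0)$ over $M$. Charts $(a_1,x_1),\ldots,(a_r,x_r)$ are \emph{independent over} $B$ if $\dim(a_1,\ldots,a_r/MB)=rd$. Such charts exist for every $B$ and $r$.

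Let $g\in G$ and let $\alpha=(a,x)$ and $\alpha'=(a',x')$ be independent over $g$. Define $b\in G$ by $a'=gab$. Over $Mg$, any two of $a$, $a'$ and $b$ determine the third, so each of the three pairs has dimension $2d$. By \eqref{Omega}, both $dx$ and $dx'$ are bases of $\Omega_{g,a,a'}$ modulo $\Omega_g+\Omega_b$. Hence there is a unique matrix $Y_g(\alpha',\alpha)\in\GL_d(K)$ such that
\begin{equation}\label{Y}
dx'\equiv Y_g(\alpha',\alpha)\,dx\pmod{\Omega_g+\Omega_b}.
\end{equation}
Since $\Omega_b=\Omega_{b^{-1}}$, we have $Y_1(\alpha,\alpha')=Y_1(\alpha',\alpha)^{-1}$.

\begin{claim}
If $\alpha,\alpha',\alpha''$ are independent over $g,h$, then
\[Y_{gh}(\alpha'',\alpha)=Y_g(\alpha'',\alpha')\,Y_h(\alpha',\alpha).\]
\end{claim}

\begin{proof}
Write $a'=hab$ and $a''=ga'b'$, so that $a''=(gh)a(bb')$. Let $W=\Omega_{g,h,b,b'}$. It contains $\Omega_{gh}+\Omega_{bb'}$, where $gh$ and $bb'$ are products in $G$. So both sides of the claimed identity express $dx''$ in terms of $dx$ modulo $W$. Over $Mg,h$, the triple $(a,b,b')$ is interdefinable with $(a,a',a'')$ and so has dimension $3d$. Therefore $dx$ is linearly independent modulo $W$, and the two matrices are equal.
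\end{proof}

Given $g\in G$, choose $\alpha,\alpha'$ independent over $g,a_0$ and set
\[\Ad(g):=Y_1(\alpha_0,\alpha')\,Y_g(\alpha',\alpha)\,Y_1(\alpha,\alpha_0).\]
Let $\beta,\beta'$ be independent over $g,a_0,a,a'$. By the claim,
\[Y_g(\beta',\beta)=Y_1(\beta',\alpha')\,Y_g(\alpha',\alpha)\,Y_1(\alpha,\beta),\]
and two more applications show that $(\beta,\beta')$ gives the same matrix $\Ad(g)$ as $(\alpha,\alpha')$. Any two choices can be compared with a third in this way, so $\Ad(g)$ is well defined. Using three charts independent over $g,h,a_0$, the claim also gives $\Ad(gh)=\Ad(g)\Ad(h)$.

Let us check that $\Ad$ is definable. Call a condition \emph{open} if it is a possibly infinite disjunction of formulas over $M\alpha_0$. The condition $u\in k(Mc)$ is open in $(u,c)$. Hence so is the algebraic dependence of a tuple over $k(Mc)$. It follows that the set $\Sigma$ of triples $(g,\alpha,\alpha')$, with $\alpha,\alpha'$ charts independent over $g,a_0$, is type-definable. A relation $\sum_j c_j\,dw_j=0$ holds in $\Omega_{K/M}$ if and only if $(c_j)_j$ is a linear combination of the gradients at $w$ of polynomials over $M$ which vanish at $w$. This too is an open condition. Thus \eqref{Y} is an open condition on $(g,\alpha,\alpha',Y)$. On $\Sigma$ it has a unique solution $Y$, so, by compactness, $Y_g(\alpha',\alpha)$ is the restriction to $\Sigma$ of a definable function. The same holds of the other two factors of $\Ad(g)$. The graph of $\Ad$ is therefore the projection of a type-definable set. A function with definable domain and type-definable graph is definable.

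It remains to compute the kernel. Let $(g,\alpha,\alpha')\in\Sigma$, and set
\[b=a^{-1}g^{-1}a',\qquad b_1=a^{-1}a',\qquad c=b_1b^{-1}=a^{-1}ga.\]
By the claim, $\Ad(g)=1$ if and only if $Y_g(\alpha',\alpha)=Y_1(\alpha',\alpha)$. Counting dimensions, $\Omega_g+\Omega_b$ is spanned by $\Omega_g$ and the $d$ entries of $dx'-Y_g(\alpha',\alpha)dx$. The same holds with $b_1$ and $Y_1$. So the two matrices are equal if and only if $\Omega_{g,b}=\Omega_{g,b_1}$, that is, if and only if $k(M,g,b)=k(M,g,b_1)$.

If these fields are equal, then by Lemma~\ref{join},
\[k(M,g,c)\subseteq k(M,g,b)\cap k(M,g,a)=k(M,g).\]
Conversely, if $k(M,g,c)=k(M,g)$, they are equal by the same lemma. Hence $\Ad(g)=1$ if and only if $\dim(c/Mg)=0$. This holds if $g\in Z_0(G)$. If it holds, then $\dim(a/M,g,c)=d$, so the fibre $C_G(g)a$ of the map $u\mapsto u^{-1}gu$ has dimension $d$. All fibres of this map are cosets of $C_G(g)$, so by additivity its image has dimension zero.
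\end{proof}

\subsection{Simple groups and division rings}\label{s:simple}

\begin{corollary}\label{simple}
Let $G$ be an interpretable group.
\begin{enumerate}[label=(\roman*)]
\item If $G$ is definable, then $Z_0(G)$ is the group of elements with finitely many conjugates, and its derived subgroup is finite.
\item Assume that $G$ is non-abelian of positive dimension, and that it is either simple, or definable and definably simple. Then $G$ is definably isomorphic to a Zariski dense subgroup of $H(K)$, for a connected almost $K$-simple algebraic group $H$ with $\dim H=\dim G$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Definable subsets of $K^m$ of dimension zero are finite. As $Z_0(G)$ is definable, the size of its conjugacy classes is bounded, by saturation. A group with boundedly finite conjugacy classes has a finite derived subgroup \cite{Neu}.

(ii) We first exclude $Z_0(G)=G$. If $G$ is simple, it is generated by the conjugacy class of any $g\neq1$. If that class had dimension zero, then by Lemma~\ref{join} so would $G$. If $G$ is definable and definably simple and $Z_0(G)=G$, then its derived subgroup is finite by (i), hence trivial, which is excluded.

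So $\Ad$ is injective. Identify $G$ with its image and let $H$ be its Zariski closure. Then $\dim H=\dim G$, and $H$ is not commutative. It is connected, since $G\cap H^0$ is normal of finite index in $G$. A proper normal $K$-subgroup $H_1$ of $H$ meets $G$ trivially. So $G$ embeds definably in $(H/H_1)(K)$, which forces $\dim H_1=0$.
\end{proof}

\begin{theorem}\label{division}
An interpretable division ring $F$ of positive dimension is definably isomorphic to a finite dimensional $K$-algebra. In particular, an interpretable field of positive dimension is definably isomorphic to a finite extension of $K$.
\end{theorem}

\begin{proof}
Let $G=F\rtimes F^\times$ and $(u,\lambda)\in G$. If $\lambda\neq1$, the conjugates of $(u,\lambda)$ by $F$ form a copy of $F$. If $\lambda=1$ and $u\neq0$, its conjugates by $F^\times$ form a copy of $F^\times$. So $Z_0(G)$ is trivial and, by Theorem~\ref{Ad}, we may identify $G$ with a definable group of matrices.

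Let $U$ be the Zariski closure of the subgroup $(F,+)$. It is a commutative algebraic group of positive dimension. Conjugation by $\lambda\in F^\times$ induces an endomorphism $e_\lambda$ of $U$, which is multiplication by $\lambda$ on $F$. Let $e_0$ be the trivial endomorphism. Since $F$ is Zariski dense in $U$, the map $\lambda\mapsto e_\lambda$ is a ring homomorphism $F\to\End(U)$. Differentiating at the identity, we get a unital ring homomorphism $F\to\End_K(\Lie U)$. It is injective because $\Lie U\neq0$. It is definable because, for $\lambda\neq0$, it is given by conjugation of matrices.

We may thus assume that $F$ is a definable subring of a matrix algebra over $K$. Let $R$ be its Zariski closure. In characteristic zero, algebraic subgroups of a vector space are linear subspaces. So $R$ is a $K$-subalgebra, of dimension $\dim F$. For $c\in R$, the map $F^2\to R$ given by $(x,y)\mapsto x+yc$ cannot be injective, because $2\dim F>\dim R$. Hence $yc\in F$ for some nonzero $y\in F$, and so $c\in F$. Therefore $F=R$.
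\end{proof}

\section{Pseudo-closed fields}\label{S2}

\subsection{Preliminaries}\label{s:prelim}

A \emph{localization} of $K$ is an extension $K_i$ of $K$ which is real closed, or henselian for a nontrivial valuation. It is given its usual topology, and is considered in the language $\cL_i$ of ordered or valued fields, with constants for a subfield $F_0$ of $K$. We do not require $K_i$ to be algebraic over $K$.

\begin{fact}[\cite{vdD}]\label{local}
The field $K_i$ is algebraically bounded. If $V$ is a smooth geometrically integral variety over $K_i$, a definable subset of $V(K_i)$ is Zariski dense in $V$ if and only if it has non-empty interior.
\end{fact}

Consequently, the boundary of a definable set $O\subseteq V(K_i)$ is not Zariski dense. If $V$ and $O$ are defined over a subfield $A\supseteq F_0$, there is therefore a dense Zariski open $V^\circ\subseteq V$, defined over $A$, such that $O\cap V^\circ(K_i)$ is clopen in $V^\circ(K_i)$. Recall also that \'etale morphisms induce open maps on $K_i$-points.

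\begin{definition}\label{PC}
The field $K$ is \emph{pseudo-closed} with respect to a family $(K_i)_{i\in I}$ of localizations if, for every smooth geometrically integral variety $V$ over $K$ which has a point in every $K_i$, the set $V(K)$ is non-empty and dense in $\prod_{i}V(K_i)$.
\end{definition}

By Fact~\ref{local}, the definition then applies to every dense Zariski open subset of $V$. For $I=\emptyset$, we get the pseudo algebraically closed fields. Bounded pseudo real closed and pseudo $p$-adically closed fields are pseudo-closed with respect to their finitely many real or $p$-adic closures \cite{Mon-NTP2,MR}. Definition~\ref{PC} is the approximation property studied in \cite{MRK}. There it is established, under a finiteness hypothesis, for pseudo $T$-closed fields, and in particular for pseudo algebraically closed fields with finitely many independent valuations.

\begin{notation}\label{not}
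Let $\cL$ be the language of rings, with constants for $F_0$ and, for every $i$, a predicate for the trace on $K$ of each $\emptyset$-definable subset of a power of $K_i$. From now on, $K$ is a sufficiently saturated and homogeneous $\cL$-structure, $I$ and $F_0$ are small, and we assume that:
\begin{enumerate}[label=(\roman*)]
\item $K$ is pseudo-closed with respect to $(K_i)_{i\in I}$;
\item $F_0$ is relatively algebraically closed in $K$, and $K^\alg=F_0^\alg K$.
\end{enumerate}
We fix a sufficiently saturated elementary extension $K_i^*$ of each $K_i$.
\end{notation}

\begin{remark}
A field is \emph{bounded} if it has finitely many extensions of each degree. Start from a bounded field which is pseudo-closed with respect to finitely many localizations, and let $F_0$ be a countable elementary subfield. Then (i) and (ii) hold in every elementary extension of the structure made of the field and its localizations. So what follows applies to the theory of any such field.
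\end{remark}

\begin{definition}
Let $\phi(x,z)$ be an $\cL_i$-formula. The relation $\phi(K_i,z)=\phi(K_i,z')$, on tuples from $K$, is a $\emptyset$-definable equivalence relation of $K$. Its classes are called \emph{local imaginaries}, and the class of $z$ is a \emph{local code} for the set $\phi(K_i,z)$.
\end{definition}

Thus the local imaginaries are the imaginaries of the $K_i$ which have a representative in $K$. An automorphism of $K$ is a partial elementary map of each $K_i$. So $\Aut(K)$ acts on the $\cL_i(K)$-definable sets, and an automorphism fixes such a set if and only if it fixes its local code.

We also need a standard fact on independent systems of algebraically closed fields.

\begin{fact}[{\cite[Lemma 2.5]{Cha}}]\label{cube}
Let $k_1,k_2,k_3$ be algebraically closed fields which are algebraically independent over a common algebraically closed subfield. Then
\[(k_1k_2)^\alg\cap(k_1k_3)^\alg(k_2k_3)^\alg=k_1k_2.\]
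\end{fact}

\subsection{Types and amalgamation}\label{s:types}

The results of this section are versions of results of \cite{Mon-NTP2} and \cite{MRK}. We give proofs in the form we need.

Say that a small subfield $A$ of $K$ is \emph{closed} if it contains $F_0$ and is relatively algebraically closed in $K$. Let $\cl(S)$ be the least closed subfield containing $S$. For $F_0\subseteq A\subseteq K$, the composite $\Gal(K)\to\Gal(A)\to\Gal(F_0)$ is an isomorphism. So the first map is onto if and only if the second is injective. In other words, $A$ is closed if and only if $A^\alg=F_0^\alg A$. In particular, \emph{the image of a closed field under an $F_0$-embedding into $K$ is closed}.

\begin{lemma}\label{realize}
Let $A$ be closed, let $B$ be a small regular extension of $A$, and let $\iota_i\colon B\to K_i^*$ be an $A$-embedding for each $i\in I$. Then there is an $A$-embedding $g\colon B\to K$ such that, for every $i$, $g(B)$ and $\iota_i(B)$ have the same $\cL_i$-type over $A$. Moreover, we can require that:
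\begin{enumerate}[label=(\roman*)]
\item $g(B)$ is algebraically independent over $A$ from a given small set;
\item $g(b)\in U_i$ for all $i$, where $b$ is a finite tuple of $B$ and the $U_i$ are given open $\cL_i(K)$-definable sets with $\iota_i(b)\in U_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta\supseteq b$ be a finite tuple of $B$. Its locus $V$ over $A$ is geometrically integral. For $i$ in a finite set $J$, let $\phi_i$ be an $\cL_i(A)$-formula true of $\iota_i(\beta)$. Choose a smooth dense open $V^\circ\subseteq V$, over $A$, on which all the $\phi_i$ are clopen. Since $\iota_i(\beta)\in V^\circ(K_i^*)$, the set $V^\circ(K_i)$ is non-empty for all $i\in I$. For $i\in J$, the conditions $\phi_i$ and $U_i$ define a non-empty open subset of it. All this remains true after removing from $V^\circ$ a proper Zariski closed subset defined over $K$. By pseudo-closure, some $K$-point satisfies all these conditions. We conclude by compactness.
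\end{proof}

\begin{proposition}\label{types}
Every $\cL$-embedding of a closed subfield into $K$ is elementary. The field $K$ is algebraically bounded.
\end{proposition}

\begin{proof}
Let $f\colon A\to A'$ be an $\cL$-isomorphism of closed subfields and let $B\supseteq A$ be closed. Since $f$ is $\cL_i$-elementary, it extends to an $\cL_i$-elementary map $\iota_i\colon B\to K_i^*$. View $B$ as a regular extension of $A'$ through $f$. Lemma~\ref{realize} extends $f$ to an $\cL$-embedding $B\to K$, whose image is closed. So these isomorphisms form a back-and-forth system.

If $A$ is closed and $b\notin A$, apply Lemma~\ref{realize}(i) to $B=\cl(Ab)$ and the inclusions. It shows that $b$ has conjugates over $A$ outside any small set. So $\acl(A)=A$.
\end{proof}

\begin{proposition}\label{amalg}
Let $E$, $N$, $N'$, $A_1$, $A_2$ be closed fields, all containing $E$. Assume that $N$ and $N'$ are algebraically independent over $E$, and that $A_1$ and $A_2$ are each algebraically independent from $NN'$ over $E$. Let $f\colon A_1\to A_2$ be an $E$-isomorphism which preserves quantifier free $\cL(NN')$-formulas. Then, for any tuple $a\in A_1$, the type $\tp(a/N)\cup\tp(f(a)/N')$ is consistent.
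\end{proposition}

\begin{proof}
Let $B_1=\cl(NA_1)$, $B_2=\cl(N'A_2)$ and $C=\cl(NN')$. View $B_2$ as an extension of $N'A_1$ through $f$, and let
\[D=B_1\otimes_{NA_1}CA_1\otimes_{N'A_1}B_2.\]
Tensoring with $F_0^\alg$ over $F_0$ replaces each closed field by its algebraic closure. So $D\otimes_CC^\alg=D\otimes_{F_0}F_0^\alg$ is isomorphic to
\[(NA_1)^\alg\otimes_{N^\alg A_1^\alg}(NN')^\alg A_1^\alg\otimes_{N'^\alg A_1^\alg}(N'A_1)^\alg .\]
The two outer factors are Galois over the fields over which they are tensored. By Fact~\ref{cube}, applied twice, this ring is a field. Hence $D$ is a field, and it is regular over $C$.

For each $i$, the map which is $f^{-1}$ on $A_2$ and the identity on $NN'$ is $\cL_i$-elementary. Extend it to an $\cL_i$-elementary map on $B_2$, with values in $K_i^*$. Together with the inclusions of $B_1$ and $CA_1$, this defines a $C$-embedding $\iota_i\colon D\to K_i^*$. Let $g\colon D\to K$ be given by Lemma~\ref{realize}. Its restriction to $B_1$ is an $\cL$-embedding over $N$, and its restriction to $B_2$ is an $\cL$-embedding over $N'$. Both are elementary by Proposition~\ref{types}, so $g(a)$ realizes both types.
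\end{proof}

\subsection{Canonical presentations}\label{s:pres}

In this section, we fix $A=\acl^\eq(A)\subseteq K^\eq$ and the closed field $E=A\cap K$. Two subsets of a variety \emph{agree generically} if their symmetric difference is not Zariski dense. A \emph{box over $A$} in an $E$-variety $Y$ is a set of the form
\[Y(K)\cap\bigcap_{i\in J}O_i,\]
where $J\subseteq I$ is finite and $O_i$ is an open $\cL_i(K)$-definable subset of $Y(K_i)$ with local code in $A$.

We first treat sets which are quantifier free definable, over possibly larger parameters.

\begin{lemma}\label{boxes}
Let $Y$ be a smooth affine geometrically integral $E$-variety with $Y(K)\neq\emptyset$. Let $X\subseteq Y(K)$ be $A$-definable, and assume that it agrees generically with a quantifier free $\cL(K)$-definable set. Then $X$ agrees generically with a finite union of boxes over $A$.
\end{lemma}

\begin{proof}
Let $\fB$ be the Boolean algebra of definable subsets of $Y(K)$ modulo generic agreement, viewed as an $\mathbb{F}_2$-algebra. Let $\fB_i$ be the subalgebra of classes of traces of $\cL_i(K)$-definable subsets $O$ of $Y(K_i)$. The group $\Aut(K/A)$ acts on $\fB$ and preserves each $\fB_i$.

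Each element of $\fB_i$ has a canonical representative, the interior $O^\natural$ of the closure of $O$. Indeed, $O^\natural$ agrees generically with $O$. Suppose that the traces of $O$ and $O'$ agree generically. On a small enough dense Zariski open $Y^\circ$, both sets are clopen and have the same $K$-points. Since $Y^\circ(K)$ is dense in $Y^\circ(K_i)$, they coincide on $Y^\circ(K_i)$. The latter is dense and open in $Y(K_i)$, so $O^\natural=O'^\natural$. The choice of this representative commutes with $\Aut(K/A)$.

Let $J\subseteq I$ be finite and such that the class $t$ of $X$ lies in the algebra generated by the $\fB_i$, for $i\in J$. A nonzero element of $\fB_i$ is represented by a non-empty open set. So, by pseudo-closure, a product of nonzero elements, one from each $\fB_i$, is nonzero. Looking at the atoms of finite subalgebras, we see that the multiplication map
\[\bigotimes_{i\in J}\fB_i\longrightarrow\fB\]
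is injective. Like any element of a tensor product of vector spaces, $t$ determines a least family of finite dimensional subspaces $W_i\subseteq\fB_i$ such that $t\in\bigotimes_iW_i$. Since $t$ is fixed by $\Aut(K/A)$, each $W_i$ is invariant. So the atoms of the finite algebra generated by $W_i$ have finite orbits, and the local codes of their canonical representatives lie in $A$. Finally, $t$ is a sum of products of such atoms, and these products are pairwise disjoint.
\end{proof}

\begin{theorem}\label{pres}
Every $A$-definable set $X\subseteq K^m$ is a finite union of sets $\pi(B)$, where $\pi\colon Y\to V$ is an \'etale morphism of smooth geometrically integral $E$-varieties, $V$ is locally closed in $\mathbb{A}^m$, and $B$ is a box over $A$ in $Y$.
\end{theorem}

\begin{proof}
We proceed by induction on the dimension of $X$. The irreducible components of the Zariski closure of $X$ have finite orbits over $A$, so they are defined over $E$. They are geometrically integral, since their $K$-points are Zariski dense. Treating them one at a time, we may assume that $X$ is Zariski dense in a geometrically integral $E$-variety $V$.

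Let $N\supseteq E$ be a closed field over which $X$ is definable. By Lemma~\ref{generic}, there is $\sigma\in\Aut(K/A)$ such that $N':=\sigma(N)$ is algebraically independent from $N$ over $E$. Then $X$ is also definable over $N'$.

\begin{claim}
Let $a\in V(K)$ be generic over $NN'$. There are a smooth affine geometrically integral $E$-variety $Y$, an \'etale $E$-morphism $\pi$ from $Y$ to the smooth locus of $V$, and a quantifier free $E$-definable set $\Theta\subseteq Y(K)$, such that $a\in\pi(\Theta)$ and $\Theta\cap\pi^{-1}(X)$ agrees generically with a quantifier free definable set.
\end{claim}

\begin{proof}
Let $\bar y$ enumerate $\cl(Ea)$. Let $\bar y_1$ and $\bar y_2$ realize its quantifier free type over $E$, and let $a_1$ and $a_2$ be their subtuples corresponding to $a$. Both $\bar y_1$ and $\bar y_2$ enumerate closed fields. Assume that $a_1$ and $a_2$ are generic over $NN'$, and that $\bar y_1$ and $\bar y_2$ have the same quantifier free type over $NN'$. By Proposition~\ref{amalg}, some $a_3$ realizes both $\tp(a_1/N)$ and $\tp(a_2/N')$. As $X$ is definable over $N$ and over $N'$,
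\[a_1\in X\iff a_3\in X\iff a_2\in X.\]

By compactness, finitely many of these assumptions suffice. So we find a finite subtuple $y\supseteq a$ of $\bar y$, with locus $Y$ over $E$ and projection $\pi\colon Y\to V$, a quantifier free $E$-definable set $\Theta\subseteq Y(K)$ containing $y$, and a finite set $\Delta$ of quantifier free formulas over $NN'$, with the following property. For $y'\in\Theta$ outside some proper Zariski closed subset of $Y$, whether $\pi(y')\in X$ depends only on the $\Delta$-type of $y'$. The variety $Y$ is geometrically integral because $E$ is closed, and $\pi$ is dominant and generically finite. Replacing $Y$ by an affine open subvariety defined over $E$, which necessarily contains $y$, we get the claim.
\end{proof}

By compactness, finitely many of the sets $\pi(\Theta)$ cover $V(K)$ outside a proper Zariski closed subset. Each set $\Theta\cap\pi^{-1}(X)$ is $A$-definable, so Lemma~\ref{boxes} applies to it. Hence $X$ agrees generically with a finite union $X'$ of sets of the required form.

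The set $X'$ is $A$-definable. So the Zariski closure $Z$ of the symmetric difference of $X$ and $X'$ is a proper closed subset of $V$ defined over $E$. Removing $\pi^{-1}(Z)$ from each $Y$, we see that $X'\smallsetminus Z=X\smallsetminus Z$ is again of the required form. The induction hypothesis applies to $X\cap Z$.
\end{proof}

\begin{corollary}\label{dens}
Every $A$-definable set $X\subseteq K^m$ is a finite union of $A$-definable sets $X_j$ with the following property. There are a smooth geometrically integral $E$-variety $V_j\subseteq\mathbb{A}^m$ and non-empty open $\cL_i(K)$-definable sets $U_{j,i}\subseteq V_j(K_i)$, with local codes in $A$, such that $X_j$, embedded diagonally, is a dense subset of $\prod_iU_{j,i}$.
\end{corollary}

\begin{proof}
Let $X_j=\pi(Y(K)\cap\bigcap_{i\in J}O_i)$ be a non-empty set given by Theorem~\ref{pres}, and put $O_i=Y(K_i)$ for $i\notin J$. The box is dense in $\prod_iO_i$ by pseudo-closure. Take $U_{j,i}=\pi(O_i)$, which is open because $\pi$ is \'etale.
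\end{proof}

\subsection{The elimination of imaginaries}\label{s:EI}

The local-global principle for imaginaries now follows.

\begin{theorem}\label{EI}
Every $e\in K^\eq$ is definable over the field elements and the local imaginaries which belong to $\acl^\eq(e)$.
\end{theorem}

\begin{proof}
The element $e$ is interdefinable with the code of a definable set $X\subseteq K^m$. Apply Theorem~\ref{pres} with $A=\acl^\eq(e)$. The varieties and morphisms it provides are defined over $A\cap K$, and the trace of each $O_i$ is definable over its local code.
\end{proof}

When $K_i$ is $p$-adically closed, with valuation ring $\mathcal{O}_i$, its \emph{lattice sorts} are the quotients $\GL_m(K_i)/\GL_m(\mathcal{O}_i)$. The cosets are open, so they have representatives over $K$. These sorts are therefore sorts of $K^\eq$.

\begin{corollary}\label{latt}
Assume that each $K_i$ is real closed, or $p_i$-adically closed for some prime $p_i$. Then $K$ weakly eliminates imaginaries in the field sort and the lattice sorts.
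\end{corollary}

\begin{proof}
Let $e$ be a local imaginary for $K_i$. Real closed fields eliminate imaginaries, and $p$-adically closed fields eliminate imaginaries in the field and lattice sorts \cite[Theorem 2.6]{HMR}. So, in $K_i^\eq$, $e$ is interdefinable with a pair $(c,s)$, where $c$ is a tuple of field elements and $s$ is a tuple of lattices. The tuple $c$ is algebraic over $K$. Let $c'$ list the coefficients of the minimal polynomials of its entries over $K$. In $K_i$, algebraic and definable closure coincide, so $c$ is $\cL_i$-definable over $c'$.

Any $\sigma\in\Aut(K)$ extends to an elementary permutation of the definable closure of $K$ in $K_i^\eq$. If $\sigma$ fixes $e$, it fixes $c$ and $s$, and hence $c'$. If $\sigma$ fixes $c'$ and $s$, it fixes $c$, and hence $e$. So $e$ and $(c',s)$ are interdefinable in $K^\eq$, and we conclude by Theorem~\ref{EI}.
\end{proof}

\begin{remark}
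For bounded pseudo $p$-adically closed fields, finite sets are coded \cite[\S 2.7]{MR}, and we recover the main theorem of \cite{MR}. The proof there reproves the $p$-adic case, whereas ours uses it.
\end{remark}

\subsection{Groups}\label{s:groups}

From now on, $I$ is finite. By Proposition~\ref{types}, the results of Section~\ref{S1} apply to $K$.

\begin{theorem}\label{groups}
Let $G$ be an interpretable group. There are a connected linear algebraic group $H$ over $K$ and open $\cL_i(K)$-definable subgroups $G_i\leq H(K_i)$ such that a definable subgroup of finite index in $G/Z_0(G)$ is definably isomorphic to a subgroup of finite index in
\[G^\sharp:=H(K)\cap\bigcap_{i\in I}G_i.\]
\end{theorem}

\begin{proof}
By Theorem~\ref{Ad}, it suffices to prove the conclusion, with $G$ in place of $G/Z_0(G)$, for a definable subgroup $G$ of $\GL_d(K)$. Passing to a subgroup of finite index, we may assume that its Zariski closure $H$ is connected.

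Let $\Gamma$ be the closure of $G$ in the topological group $\prod_iH(K_i)$. By Corollary~\ref{dens}, $\Gamma$ is a finite union of products of $\cL_i(K)$-definable sets, and one of these products has non-empty interior. So $\Gamma$ is an open subgroup, and $G_i:=\Gamma\cap H(K_i)$ is an open definable subgroup of the $i$-th factor. If $\gamma$ and $\gamma'$ lie in the same product, we can go from one to the other inside $\Gamma$ by changing one coordinate at a time. So $\gamma^{-1}\gamma'\in\prod_iG_i$, and $\prod_iG_i$ has finite index in $\Gamma$. Replacing $G$ by $G\cap G^\sharp$, we may assume that $G\leq G^\sharp$. Then every coset of $G$ in $G^\sharp$ is dense in $\prod_iG_i$ and Zariski dense in $H$.

Suppose that there are infinitely many such cosets. Let $E$ be a closed field over which $G$, $H$ and the $G_i$ are defined, and let $\lambda=(2^{|E|})^+$. By saturation, there are elements $h_j\in G^\sharp$, for $j<\lambda$, which lie in distinct cosets and are algebraically independent generic points of $H$ over $E$. Let $B=\cl(E(h_j)_{j<\lambda})$. For each $i$, choose a complete $\cL_i$-type $q_i$ over $B$ which concentrates on $G_i$ and is generic in $H$. By Fact~\ref{local}, each formula of $q_i$ holds on a non-empty open subset of $G_i$. So, by density and compactness, each coset $h_jG$ contains an element $a_j$ which is generic over $B$ and realizes all the $q_i$.

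Let $A_j=\cl(Ea_j)$. It is an algebraic extension of $E(a_j)\cong E(H)$, so there are at most $2^{|E|}$ possibilities for its isomorphism type over $E(H)$. Fix a realization $c_i$ of $q_i$ in $K_i^*$. The $\cL_i$-type of $A_j$ over $B$ is that of its image under some $E$-embedding into $K_i^*$ which sends $a_j$ to $c_i$. There are at most $2^{|E|}$ such embeddings.

Hence, for some $j\neq j'$, there is an $E$-isomorphism $A_j\to A_{j'}$ which sends $a_j$ to $a_{j'}$ and preserves quantifier free $\cL(B)$-formulas. Apply Proposition~\ref{amalg} with $N=\cl(Eh_j)$ and $N'=\cl(Eh_{j'})$. It gives an element of $h_jG\cap h_{j'}G$, a contradiction.
\end{proof}

\subsection{Fields}\label{s:fields}

We now also assume that each $K_i$ is real closed or $p_i$-adically closed. To rule out infinite fields of dimension zero, we need the orthogonality of the lattice sorts. It was proved in \cite[\S 2.3]{MR} for pseudo $p$-adically closed fields.

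\begin{lemma}\label{orth}
For each $i$, let $S_i$ be a finite product of lattice sorts of $K_i$. Every definable subset of $\prod_iS_i$ is a finite union of products of $\cL_i(K)$-definable sets.
\end{lemma}

\begin{proof}
Let $N$ be closed, and let $s,s'\in\prod_iS_i$ be such that $s_i$ and $s_i'$ have the same $\cL_i$-type over $N$, for all $i$. By compactness, it suffices to show that $s$ and $s'$ have the same type over $N$.

Choose tuples $x_i$ of matrices over $K$ representing the $s_i$, and let $B=\cl(N(x_i)_i)$. For each $i$, there is an $\cL_i$-elementary $N$-embedding $\iota_i\colon B\to K_i^*$ such that $\iota_i(x_i)$ represents $s_i'$. Representing $s_i'$ is an open condition. So Lemma~\ref{realize}(ii) gives an $\cL$-embedding $g\colon B\to K$ over $N$ such that each $g(x_i)$ represents $s_i'$. By Proposition~\ref{types}, $g$ is elementary.
\end{proof}

\begin{theorem}\label{fields}
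Every infinite interpretable field is definably isomorphic to a finite extension of $K$.
\end{theorem}

\begin{proof}
Let $F$ be an infinite field interpretable over $M\preccurlyeq K$. By Theorem~\ref{division}, it suffices to exclude $\dim F=0$. Suppose that $\dim F=0$.

For $a\in F$, we have $k(Ma)=M$. So, by Corollary~\ref{latt}, $a$ is definable over $Ms$, for some tuple of lattices $s\in\acl^\eq(Ma)$. By compactness, $F$ is a finite union of images of definable sets of tuples of lattices under definable finite-to-one maps. By Lemma~\ref{orth}, the field $F$, with all the structure induced on it, is then interpretable in the disjoint union of the $p$-adically closed fields among the $K_i$. These are dp-minimal \cite{DGL}, so $F$ has finite dp-rank in that structure \cite{KOU}.

Call a subset of $F$ \emph{$i$-internal} if it is the image, under a definable map, of a definable set of tuples of lattices of $K_i$. By Lemma~\ref{orth}, an infinite definable set of tuples of lattices contains an infinite definable subset on which only the lattices of one $K_i$ vary. So, for some $i$, $F$ has an infinite $i$-internal subset. Let $X$ be one of maximal dp-rank $r\geq1$.

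For $c\in F$, the set $X+cX$ is $i$-internal, and $X^2$ has dp-rank at least $2r$. So the map $(x,y)\mapsto x+cy$ is not injective on $X^2$. Therefore
\[F=\left\{\frac{x-x'}{y'-y} : x,x',y,y'\in X,\ y\neq y'\right\},\]
and $F$ is $i$-internal. By Lemma~\ref{orth} again, $F$ is isomorphic to a field interpretable in $K_i$, whose underlying set is a quotient of a definable set of tuples of lattices.

By \cite{HHP1}, an infinite field interpretable in a $p$-adically closed field $K_i$ is definably isomorphic to a finite extension of $K_i$. In particular it has positive dimension in the sense of the algebraically bounded field $K_i$. But lattices are open cosets, so the lattice sorts of $K_i$, and their quotients, have dimension zero. This is a contradiction.
\end{proof}

\end{document}
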